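\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{cnjctr}{Conjecture}
\newtheorem*{hypthss}{Hypothesis $H(\vartheta,\delta)$}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The second-order term for almost-prime $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N05, 11N35, 11N36}

\begin{abstract}
Let $r_k$ be the least integer such that every admissible product of $k$ linear functions has at most $r_k$ prime factors infinitely often. We prove that $r_k\le k\log k+0.3376k$ for all large $k$, and that $r_k\le k\log(4k/e)+3\sqrt k+6$ for every $k\ge2$. Our Selberg weights depend on the individual prime factors of the divisor. We also show that they are within $O(\sqrt k)$ of the best Selberg weights of the same level.
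\end{abstract}
\maketitle

\section{Introduction}
Let $L_i(n)=a_in+b_i$ ($1\le i\le k$) be distinct linear functions with integer coefficients and $a_i>0$, and put $\Pi(n)=L_1(n)\cdots L_k(n)$. The functions are \emph{admissible} if no prime divides every value of $\Pi$. Write $\Omega$ for the number of prime factors, counted with multiplicity. Let $r_k$ be the least integer such that, for every admissible set of $k$ functions, $\Omega(\Pi(n))\le r_k$ for infinitely many $n\in\mathbb N$.

\begin{cnjctr}[Prime $k$-tuples Conjecture]
We have $r_k=k$ for every $k$.
\end{cnjctr}

This is open for each $k\ge2$. Chen \cite{Chen} proved $r_2\le3$. Improving on Diamond and Halberstam \cite{DH} and on Ho and Tsang \cite{HT}, Maynard \cite{May} obtained the bounds $8,11,15,18,22,26,30,34$ for $k=3,\dots,10$. Further work of Maynard \cite{May3} and Lewulis \cite{Lew1,Lew2} lowered these to $7,11,14,18,21,25,29,33$. These results rest on a separate numerical optimisation for each $k$.

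For large $k$, Miech \cite{Miech} proved $r_k\le(1+o(1))k\log k$, and the classical weighted sieves give $r_k\le k\log k+O(k)$; see \cite[Chapter 10]{HR}. Related results for long tuples are due to Heath-Brown \cite{HB} and Ramar\'e \cite{Ram}.

A preprint of Franze \cite{Fr} states the bound $\frac12k\log k+O(k)$, but its proof appears to have a gap. The variables $\zeta_{rp}$ used there vanish for primes $p\ge z'$, whereas in the main term they are replaced by values of a polynomial for these primes as well. Correcting this restores the other $\frac12k\log k$. Compare Theorem \ref{thm:lower} below.

\section{Statement of Results}
Our main result is the following.

\begin{thrm}\label{thm:main}
As $k\to\infty$ we have
\[
r_k\le k\log k+\Bigl(\log\frac{80}{21}-1+o(1)\Bigr)k.
\]
In particular $r_k\le k\log k+0.3376k$ for all sufficiently large $k$.
\end{thrm}

With a slightly larger second term, we have an explicit bound for the whole range of $k$.

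\begin{thrm}\label{thm:explicit}
For every $k\ge2$ we have $r_k\le k\log(4k/e)+3\sqrt k+6$.
\end{thrm}

The second term is governed by the distribution of $\Omega$ in arithmetic progressions. For a finitely supported $f$ and $(c,q)=1$ put
\[
\Delta(f;c,q)=\sum_{n\equiv c\ (q)}f(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}f(n).
\]
An integer is \emph{$z$-smooth} if it has no prime factor greater than $z$. Let $0<\vartheta<1$ and $\delta>0$.

\begin{hypthss}
For each fixed Dirichlet character $\chi$ modulo $D$ and each fixed $B$ we have, uniformly in $c\in\mathbb Z$,
\[
\sum_q|\Delta(\chi\Omega1_{[1,x]};c,q)|\ll x(\log x)^{-B},
\]
where $q$ runs over the square-free $x^\delta$-smooth integers up to $x^\vartheta$ which are coprime to $cD$.
\end{hypthss}

\begin{thrm}\label{thm:general}
If $H(\vartheta,\delta)$ holds, then $r_k\le k\log\bigl(2k/(e\vartheta)\bigr)+O_{\vartheta,\delta}(\sqrt k)$.
\end{thrm}

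We verify the hypothesis for every $\vartheta<21/40$ and a suitable $\delta$. Table \ref{tab} shows the resulting constants.

\begin{table}[h]
\caption{Values of $\kappa$ for which $r_k\le k\log k+(\kappa+o(1))k$}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
Range of $\vartheta$ & $\kappa$ & Status\\
\hline
$\vartheta<1/2$ & $0.3862\dots$ & Theorem \ref{thm:explicit}\\
$\vartheta<21/40$ & $0.3375\dots$ & Theorem \ref{thm:main}\\
$\vartheta<1$ & $-0.3068\dots$ & conditional\\
\hline
\end{tabular}
\end{table}

As in \cite{May}, the proofs compare the sums
\begin{equation}\label{eq:S}
S_0=\sum_{N<n\le2N}\Lambda(n)^2,\qquad S_1=\sum_{N<n\le2N}\Omega(\Pi(n))\Lambda(n)^2,\qquad\text{where }\Lambda(n)=\sum_{d\mid\Pi(n)}\lambda_d.
\end{equation}
The optimal choice of the $\lambda_d$ was left open there. The next theorem shows that our choice gives the best possible second term, and a third term of the best possible order.

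\begin{thrm}\label{thm:lower}
Let $k\ge2$ and $0<\rho\le21/80$, and assume $H(2\rho,\delta)$. Normalise the functions as in Section \ref{sec:init}. Let the real numbers $\lambda_d$ be supported on square-free $N^{\delta(1-2\rho)}$-smooth $d\le N^\rho$, with $\lambda_1=1$ and $|\lambda_d|\le(\log N)^{O(1)}$. Then
\[
\liminf_{N\to\infty}\frac{S_1}{S_0}\ge k\log\frac{k}{e\rho}+2\sqrt k-O(\log k),
\]
with an absolute implied constant.
\end{thrm}

For $\rho<1/4$ the hypothesis holds with $\delta=1$, and the smoothness condition is empty. This is the range used in \cite{May}. So no weights of this kind in that range give $\kappa<\log4-1$, and Theorem \ref{thm:main} lies beyond their reach.

We do not improve the known values for $k\le10$. Nor do we improve the leading term $k\log k$, which by Theorem \ref{thm:lower} cannot be done with these sums at the levels available to us.

\section{Key Ideas}
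This section is heuristic, and nothing in it is used in the proofs.

In \cite{May} the diagonalising variables $y_r$ of Selberg's sieve depend only on the size of $r$. Suppose instead that $y_r=\prod_{p\mid r}G(v_p)$, where $p=N^{\rho v_p/k}$. Then the prime factors of $L_j(n)$ occur with density $(1-G(v))^2dv/v$, for $v$ up to $k/\rho$. The restriction $r\le N^\rho$ amounts to $\int G^2\le1$. The best such $G$ is $1/(1+v)$, and it gives about $\log(k/\rho)-1$ prime factors for each function. The same function appears, with one variable for each $L_j$ rather than for each prime, in Maynard's work on small gaps \cite{MayGaps}.

The product must be cut off at $r=N^\rho$. We average over the position of the cut-off, as in the IMS localisation method of spectral theory. This reduces everything to elementary integrals in one variable.

To count large prime factors we use equidistribution to average over the functions other than $L_j$. What remains is a sum of squares of divisor sums in $L_j(n)$ alone, and most of these divisor sums are very short. We apply Richert's inequality to each square separately, with a parameter suited to its length, and lose very little. Lewulis \cite{Lew2} also treats prime factors of all sizes, for weights of Maynard--Tao type.

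Finally, for large $k$ it costs little to support the weights on smooth numbers, an idea of Motohashi and Pintz \cite{MP} and Zhang \cite{Zhang}. This lets us use the estimates of Polymath \cite{Poly} and Stadlmann \cite{Stad}, which we carry over from the primes to $\chi\Omega$.

\section{Initial Considerations}\label{sec:init}
We use Heath-Brown's normalisation \cite{HB}. Admissibility gives $(a_i,b_i)=1$, so $a_ib_j-a_jb_i\ne0$ for $i\ne j$. Let $A$ be the product of the primes dividing $k!\prod_ia_i\prod_{i<j}(a_ib_j-a_jb_i)$. Choose $n_0$ with $(\Pi(n_0),A)=1$, and replace $n$ by $An+n_0$. Now a prime $p\mid A$ never divides $\Pi(n)$. A prime $p\nmid A$ exceeds $k$ and divides no $a_i$, and the $L_i$ have $k$ distinct roots modulo $p$.

Fix $0<\rho<1/2$, and put $R=N^\rho$ and $u_m=\log m/\log N$. On square-free integers coprime to $A$, define multiplicative functions by
\[
h(p)=\frac k{p-k},\qquad h_1(p)=\frac1{p-1},\qquad h_2(p)=h(p)-h_1(p).
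\]
Thus $h(r)=\sum_{ab=r}h_1(a)h_2(b)$. In a sum $\sum'$ the indices are square-free, coprime to $A$ and coprime to each other.

For $p\nmid A$ let $\xi_p(n)=-1$ if $p\mid\Pi(n)$, and $\xi_p(n)=h(p)$ otherwise. Given real numbers $y_r$, put
\begin{equation}\label{eq:Lambda}
\Lambda(n)=\sideset{}{'}\sum_{r\le R}y_r\prod_{p\mid r}\xi_p(n),\qquad Y=\sideset{}{'}\sum_{r\le R}h(r)y_r^2.
\end{equation}
This has the form \eqref{eq:S}, by Selberg's usual change of variables
\[
\lambda_d=\mu(d)\prod_{p\mid d}\frac p{p-k}\sideset{}{'}\sum_{(r,d)=1}h(r)y_{dr},\qquad
y_r=\mu(r)\prod_{p\mid r}\frac{p-k}p\sideset{}{'}\sum_{(d,r)=1}\frac{k^{\omega(d)}\lambda_{dr}}d.
\]
We assume that $y_r$ is supported on square-free $N^{\delta(1-2\rho)}$-smooth $r\le R$ coprime to $A$, and that
\begin{equation}\label{eq:size}
|y_r|\le(\log N)^{O(1)},\qquad Y\ge(\log N)^{-O(1)}.
\end{equation}
Then $\lambda_d$ satisfies the same support conditions, and $|\lambda_d|\le(\log N)^{O(1)}$.

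Conversely, the weights of Theorem \ref{thm:lower} satisfy these assumptions. Terms with $(d,A)>1$ never occur in $\Lambda(n)$, and Cauchy's inequality gives $1=\lambda_1^2\ll Y(\log N)^k$.

In estimates as $N\to\infty$, implied constants may depend on the $L_i$ and on all fixed parameters.

\section{Proof of Theorems}
We need three propositions, which are proved in the remaining sections.

\begin{prpstn}\label{prop:sums}
Assume $H(2\rho,\delta)$, and let $y_r$ be as in Section \ref{sec:init}. Fix $0<\epsilon<1-2\rho$ and put $\eta_b=1-\epsilon-2(\rho-u_b)$. Then $S_0=(1+o(1))NY$, and
\begin{align}
\frac{S_1}{kN}&\le\sideset{}{'}\sum_{ab\le R}h_1(a)h_2(b)\Biggl(\frac{y_{ab}^2}{\eta_b}+\sum_{\substack{p\le N^{\eta_b}\\p\nmid Aab}}\Bigl(1-\frac{u_p}{\eta_b}\Bigr)\frac{(y_{ab}-y_{abp})^2}{p-1}\Biggr)+o(Y),\label{eq:upper}\\
\frac{S_1}{kN}&\ge\sideset{}{'}\sum_{ab\le R}h_1(a)h_2(b)\Biggl(y_{ab}^2+\sum_{\substack{p\le N^{\eta_b}\\p\nmid Aab}}(1-u_p)\frac{(y_{ab}-y_{abp})^2}{p}\Biggr)-o(Y).\label{eq:lower}
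\end{align}
\end{prpstn}

Let $G:[0,\infty)\to[0,1]$ be piecewise Lipschitz and exponentially decaying, with $G(v)=1+O(v)$. Let $F:\mathbb R\to[0,\infty)$ be bounded, Lipschitz and zero on $(-\infty,0]$. For a fixed $w>0$, and square-free $r$ coprime to $A$, we take
\begin{equation}\label{eq:y}
y_r=F(w-v_r)\prod_{p\mid r}G(v_p),\qquad v_m=\frac{w\log m}{\log R}.
\end{equation}
Let $T_1,T_2\ge0$ be independent random variables with
\[
\E e^{-zT_1}=e^{-\Psi(z)},\qquad\E e^{-zT_2}=e^{-(k-1)\Psi(z)},\qquad\Psi(z)=\int_0^\infty G(v)^2(1-e^{-zv})\frac{dv}v.
\]
Put $s=w-T_1-T_2$. When $s>0$, put
\[
\eta=1-\frac{2\rho(s+T_1)}w,\qquad V=\frac{\eta w}\rho,\qquad\mathcal D(s,v)=\bigl(F(s)-G(v)F(s-v)\bigr)^2.
\]
Finally define
\[
I(w)=\E F(s)^2,\qquad J(w)=\E\,1_{s>0}\Bigl(\frac{F(s)^2}\eta+\int_0^V\Bigl(\frac1v-\frac1V\Bigr)\mathcal D(s,v)\,dv\Bigr).
\]

\begin{prpstn}\label{prop:int}
Assume $H(2\rho,\delta)$. If $I(w)>0$ and the weights \eqref{eq:y} are supported on $N^{\delta(1-2\rho)}$-smooth numbers, then $\limsup_{N\to\infty}S_1/S_0\le kJ(w)/I(w)$. Consequently $r_k\le kJ(w)/I(w)$.
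\end{prpstn}

\begin{prpstn}\label{prop:dist}
$H(\vartheta,1)$ holds for every $\vartheta<1/2$. For every $\vartheta<21/40$ there is a $\delta>0$ for which $H(\vartheta,\delta)$ holds.
\end{prpstn}

For a parameter $s_0\ge0$ we choose
\[
F(s_0+s)=2k^{-3/4}se^{-s/\sqrt k}\quad(s\ge0),\qquad F(s)=0\quad(s\le s_0).
\]
Then $\int F^2=1$, and for $v\ge0$ we have
\[
C(v):=\int F(s)F(s-v)\,ds=(1+v/\sqrt k)e^{-v/\sqrt k}.
\]
Let $X$ have density $F^2$ and be independent of $T_1$ and $T_2$. Then $\E(X-s_0)=\frac32\sqrt k$ and $\E(X-s_0)^2=3k$.

\begin{lmm}\label{lem:avg}
There is a $w>s_0$ with $I(w)>0$ and
\[
\frac{kJ(w)}{I(w)}\le k\log\frac k{e\rho}+\E X+E_0+E_1+E_2,
\]
where
\begin{gather*}
E_0=k\int_0^\infty\frac{1-C(v)^2+\bigl((1+v)G(v)-C(v)\bigr)^2}{v(1+v)}\,dv,\\
E_1=2\rho^2k\,\E(X+T_1)^2\,\E T_2^{-2},\qquad E_2=2\rho k\,\E T_2^{-1}\int_0^\infty G(v)C(v)\,dv.
\end{gather*}
\end{lmm}

\begin{proof}
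We have $\int_0^\infty I(w)\,dw=1$ and $J\ge0$, and $I(w)=0$ for $w\le s_0$. So it is enough to bound $k\int_0^\infty J(w)\,dw$.

The expression in the definition of $J$ equals
\begin{multline*}
F(s)^2\Bigl(\log\frac w\rho+\frac1\eta-1+\log\eta\Bigr)+\int_0^\infty\bigl(\mathcal D(s,v)-F(s)^21_{v>1}\bigr)\frac{dv}v\\
+\int_0^\infty\frac{F(s)^2-\mathcal D(s,v)}{\max(v,V)}\,dv.
\end{multline*}
Since $\eta w\ge T_2$, the last integral is at most $2\rho T_2^{-1}\int G(v)F(s)F(s-v)\,dv$. For the same reason
\[
\frac1\eta-1+\log\eta\le\frac12\Bigl(\frac1\eta-1\Bigr)^2\le\frac{2\rho^2(s+T_1)^2}{T_2^2}.
\]
For fixed $T_1$ and $T_2$, integrating over $w$ is the same as integrating over $s$. With $W=X+T_1+T_2$ we therefore obtain
\[
k\int_0^\infty J(w)\,dw\le k\,\E\log\frac W\rho+k\int_0^\infty(1_{v\le1}-2GC+G^2)\frac{dv}v+E_1+E_2.
\]
Now use $k\log W\le k\log k-k+W$ and $\E W=\E X+k\int G^2$. We may replace $1_{v\le1}$ by $1/(1+v)$, because their difference has integral zero against $dv/v$. Completing the square in $G$ gives $E_0$.
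\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
For $k\le10$ the bound follows from the values of Chen and Maynard quoted in the introduction. Let $k\ge11$. Take $\rho<1/4$, $\delta=1$, $s_0=0$ and $G(v)=C(v)/(1+v)$. The smoothness condition is empty, since $\rho<1-2\rho$.

Put $\ell=\log(1+\sqrt k/2)$ and $g(t)=t^{-2}(1-(1+t)^2e^{-2t})$. Integration by parts gives $\int_0^\infty g=3/2$. The inequality $e^{2t}\ge1+2t+2t^2$ gives $g(t)\ge(1+2t+2t^2)^{-1}\ge1-2t$. We substitute $v=t\sqrt k$, and use this lower bound for $t\le1/2$, to get
\[
E_0=\sqrt k\int_0^\infty g(t)\,dt-\int_0^\infty\frac{g(t)\,dt}{t+k^{-1/2}}\le\frac32\sqrt k-\Bigl(1+\frac2{\sqrt k}\Bigr)\ell+1.
\]

The function $(1+t)e^{-t}$ is decreasing, so $G(v)\ge e^{-v}$. Hence $\Psi(z)\ge\log(1+z/2)$. For $m=1,2$ we have $\E T_2^{-m}=\int_0^\infty z^{m-1}e^{-(k-1)\Psi(z)}dz$, and so
\[
\E T_2^{-1}\le\frac2{k-2},\qquad\E T_2^{-2}\le\frac4{(k-2)(k-3)}.
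\]
Since $0\le C\le1$ and $\int C^2=\frac54\sqrt k$, we have
\[
\int_0^\infty GC\,dv=\int_0^\infty\frac{C^2}{1+v}\,dv\le\log\Bigl(1+\frac54\sqrt k\Bigr)\le\min\Bigl(\ell+\log\frac52,\ \sqrt k\Bigr).
\]
Thus $E_2\le\frac k{k-2}(\ell+\log\frac52)$. As $k/(k-2)\le1+2/\sqrt k$, it follows that
\[
E_0+E_2\le\frac32\sqrt k+1+\frac{11}9\log\frac52<\frac32\sqrt k+2.2.
\]

Also $\E T_1=\int G^2\le1$ and $\operatorname{Var}T_1=\int vG^2\le\int GC\le\sqrt k$. Therefore
\[
E_1\le\frac{3+4k^{-1/2}+k^{-1}}{2(1-2/k)(1-3/k)}<3.7.
\]
Propositions \ref{prop:int} and \ref{prop:dist} and Lemma \ref{lem:avg} now give $r_k\le k\log(k/(e\rho))+3\sqrt k+5.9$. Let $\rho\to1/4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
We may assume $k\ge11$. Take
\[
\rho=\frac\vartheta2,\qquad s_0=\frac{\rho\sqrt k}{\delta(1-2\rho)},\qquad G(v)=\frac{C(v)}{1+v}1_{v\le\sqrt k},
\]
and take $w>s_0$ from Lemma \ref{lem:avg}. If $G(v_p)\ne0$, then $u_p=\rho v_p/w\le\delta(1-2\rho)$. So Proposition \ref{prop:int} applies.

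Truncating $G$ increases $E_0$ by at most $k\int_{\sqrt k}^\infty v^{-2}dv=\sqrt k$. Since $(1-e^{-zv})/v$ decreases in $v$, we have
\[
\Psi(z)\ge\int_0^{\sqrt k}e^{-2v}(1-e^{-zv})\frac{dv}v\ge\frac12\log(1+z/2).
\]
Hence $\E T_2^{-m}\ll k^{-m}$ for $m=1,2$. This gives $E_1\ll_{\vartheta,\delta}1$ and $E_2\ll\log k$. Finally $\E X\ll_{\vartheta,\delta}\sqrt k$, and Theorem \ref{thm:general} follows.

Theorem \ref{thm:main} follows from this and Proposition \ref{prop:dist}, on letting $\vartheta$ approach $21/40$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $K=k/\rho$, and for $r\le R$ put $\sigma_r=K(\rho-u_r)\in[0,k]$.

We first extend the inner sum in \eqref{eq:lower} to all $p\le N$ with $p\nmid Aab$. We have $\eta_b\ge19/40-\epsilon>\rho$ for small $\epsilon$, so $y_{abp}=0$ in the new terms. Their sum is at most $y_{ab}^2$ times
\[
\frac{(1-\eta_b)^2}{2\eta_b}+o(1)\le9\bigl((\rho-u_{ab})^2+u_a^2\bigr)+O(\epsilon)+o(1).
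\]
Since $h_1(p)\le h(p)/k$ and $u_a^2\le\rho u_a$, we have $\sum_{ab=r}h_1(a)h_2(b)u_a^2\le\rho^2h(r)/k$. Also $9\rho^2<2/3$. So, up to an error $(O(\epsilon)+o(1))Y$, the quantity $S_1/(kN)$ is at least
\begin{equation}\label{eq:low2}
\sideset{}{'}\sum_{r\le R}h(r)\Biggl(y_r^2\Bigl(1-\frac{2\sigma_r^2}{3k^2}-\frac1k\Bigr)+\sum_{\substack{p\le N\\p\nmid Ar}}\frac{1-u_p}p(y_r-y_{rp})^2\Biggr).
\end{equation}

Write $u=u_p$. We minimise over $y_{rp}$, remembering that it vanishes if $Ku>\sigma_r$. This gives
\[
(1-u)(y_r-y_{rp})^2+Kuy_{rp}^2\ge\frac{Ku(1-u)+(1-u)^21_{Ku>1+\sigma_r}}{1-u+Ku}\,y_r^2.
\]
Since $ph(p)\ge k$, the terms $Kuy_{rp}^2$ contribute in total
\[
\sideset{}{'}\sum_rh(r)\sum_{p\nmid Ar}\frac{Ku_p}py_{rp}^2\le\sideset{}{'}\sum_rh(r)y_r^2\frac{Ku_r}k=\sideset{}{'}\sum_rh(r)y_r^2\Bigl(1-\frac{\sigma_r}k\Bigr).
\]
In the remaining sums over $p$, the primes dividing $Ar$ contribute $o(1)$, uniformly in $r$. By Mertens' theorem these sums are, up to $o(1)$, at least
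\begin{gather*}
\int_0^1\frac{K(1-u)}{1+Ku}\,du=\Bigl(1+\frac1K\Bigr)\log(1+K)-1\ge\log K-1,\\
\int_{(1+\sigma_r)/K}^1\frac{1-2u}{u(1+Ku)}\,du\ge\frac1{2+\sigma_r}-O\Bigl(\frac{\log k}k\Bigr).
\end{gather*}
Insert these bounds in \eqref{eq:low2} and let $\epsilon\to0$. We find
\[
\liminf_{N\to\infty}\frac{S_1}{S_0}\ge k(\log K-1)+\min_{0\le\sigma\le k}\Bigl(\sigma+\frac k{2+\sigma}-\frac{2\sigma^2}{3k}\Bigr)-O(\log k).
\]
The expression being minimised is at least $\sigma/3\ge2\sqrt k$ if $\sigma\ge6\sqrt k$. Otherwise it is at least $2\sqrt k-26$.
\end{proof}

\section{Proof of Proposition \ref{prop:sums}}
Write $\Lambda(n)^2=\sum_{d\mid\Pi(n)}\lambda_d^+$. Here $d\le R^2$ is square-free, $N^{\delta(1-2\rho)}$-smooth and coprime to $A$, and $|\lambda_d^+|\le3^{\omega(d)}(\log N)^{O(1)}$.

Over a full period the $\xi_p$ are independent, with mean $0$ and mean square $h(p)$. Hence $S_0=NY+O(R^2N^{o(1)})$, which proves the first assertion.

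Fix $j$, and let $\ell$ be a positive integer. For the primes $p\nmid A$, give the events ``$p\mid\Pi$'' independent probabilities, equal to $1$ if $p\mid\ell$ and to $(k-1)/(p-1)$ otherwise. Let $\mathcal Q(\ell)$ be the resulting expectation of $\Lambda^2$. Explicitly,
\[
\mathcal Q(\ell)=\sideset{}{'}\sum_{e\mid\ell,\ (q,\ell)=1}\lambda_{eq}^+\frac{(k-1)^{\omega(q)}}{\varphi(q)}.
\]

\begin{lmm}\label{lem:transfer}
For every fixed $B$ we have
\[
\sum_{N<n\le2N}\Omega(L_j(n))\bigl(\Lambda(n)^2-\mathcal Q(L_j(n))\bigr)\ll N(\log N)^{-B}.
\]
\end{lmm}

\begin{proof}
A prime divides at most one of the $L_i(n)$. For square-free $q$ coprime to $A$, the condition $q\mid\prod_{i\ne j}L_i(n)$ says that $L_j(n)$ lies in a set $\mathcal C_q=\prod_{p\mid q}\mathcal C_p$ of $(k-1)^{\omega(q)}$ reduced classes modulo $q$. So the sum equals
\[
\sideset{}{'}\sum_{e,q}\lambda_{eq}^+\sum_{c\in\mathcal C_q}\Delta(f_e;c\overline e,q).
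\]
Here $f_e(m)=\Omega(e)+\Omega(m)$ if $em\equiv b_j\pmod{a_j}$ and $L_j(N)<em\le L_j(2N)$, and $f_e(m)=0$ otherwise.

The term $\Omega(e)$ contributes $O(R^2N^{o(1)})$. For the term $\Omega(m)$ we detect the congruence by characters $\chi$ modulo $a_j$. This leads to the functions $f=\chi\Omega1_{[1,x]}$, where $x$ is $L_j(N)/e$ or $L_j(2N)/e$. For large $N$ we have $x\ge N/e\ge N^{1-2\rho}$. So $q$ is $x^\delta$-smooth, and $q\le N^{2\rho}/e\le x^{2\rho}$.

For fixed $e$, choose an integer $c$ at random, with $c$ modulo $p$ independent and uniform in $\overline e\mathcal C_p$ for the primes $p\le R$ not dividing $Ae$. The contribution of $e$ and $f$ is at most
\[
3^{\omega(e)}(\log N)^{O(1)}\,\E\sum_q(3k)^{\omega(q)}|\Delta(f;c,q)|.
\]
Apply Cauchy's inequality, the trivial bound $\Delta\ll x(\log x)/\varphi(q)$ and $H(2\rho,\delta)$. They show that this is $O(3^{\omega(e)}(N/e)(\log N)^{-B'})$ for every fixed $B'$. Summing over $e$ proves the lemma.
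\end{proof}

In the model defining $\mathcal Q$, the variable $\xi_p$ has mean $\psi_p(\ell)$, where $\psi_p(\ell)=-1$ if $p\mid\ell$ and $\psi_p(\ell)=1/(p-1)$ otherwise. Its variance is $0$ if $p\mid\ell$, and otherwise is
\[
\frac{(k-1)p^2}{(p-k)(p-1)^2}=\frac p{p-1}h_2(p).
\]
Expanding each $\xi_p$ in \eqref{eq:Lambda} about its mean gives $\mathcal Q=\sum'_{b\le R}\mathcal Q_b$, where
\[
\mathcal Q_b(\ell)=h_2(b)\frac b{\varphi(b)}1_{(b,\ell)=1}\Biggl(\ \sideset{}{'}\sum_{(a,b)=1}y_{ab}\prod_{p\mid a}\psi_p(\ell)\Biggr)^2\ge0.
\]

Over a full period of $n$ the $\psi_p(L_j(n))$ are independent, with mean $0$ and mean square $h_1(p)$. Let $p\nmid Ab$ and $\nu\ge1$. The mean values of $\mathcal Q_b(L_j(n))$ and of $1_{p^\nu\mid L_j(n)}\mathcal Q_b(L_j(n))$ are therefore
\begin{equation}\label{eq:means}
h_2(b)\sideset{}{'}\sum_{(a,b)=1}h_1(a)y_{ab}^2\qquad\text{and}\qquad\frac{h_2(b)}{p^\nu}\sideset{}{'}\sum_{(a,bp)=1}h_1(a)(y_{ab}-y_{abp})^2.
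\end{equation}
If $p\mid Ab$, the second function vanishes identically.

Each of the two functions is a linear combination of indicators $1_{e\mid L_j(n)}$. The absolute values of the coefficients have sum $O(h_2(b)(R/b)^2N^{o(1)})$. So its sum over $N<n\le2N$ is $N$ times its mean value, with an error of this size.

For $\ell=L_j(n)$ we have $1\le u_\ell\le1+o(1)$, and for every $\eta>0$
\[
\Omega(\ell)=\frac{u_\ell}\eta+\sum_{p^\nu\mid\ell}\Bigl(1-\frac{u_p}\eta\Bigr).
\]
Take $\eta=1$ and $\eta=\eta_b$ in turn. Since $\ell$ has at most one prime factor above $N$, we get
\[
1+\sum_{\substack{p\mid\ell\\p\le N^{\eta_b}}}(1-u_p)\le\Omega(\ell)\le\frac{1+o(1)}{\eta_b}+\sum_{\substack{p^\nu\mid\ell\\p\le N^{\eta_b}}}\Bigl(1-\frac{u_p}{\eta_b}\Bigr).
\]
Multiply by $\mathcal Q_b(\ell)$ and sum over $n$ and $b$. There are $O(N^{\eta_b}\log N)$ relevant pairs $(p,\nu)$, and $N^{\eta_b}(R/b)^2=N^{1-\epsilon}$. The total error from using \eqref{eq:means} is thus $O(N^{1-\epsilon+o(1)})$, which is $o(NY)$ by \eqref{eq:size}.

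The main terms do not depend on $j$. Lemma \ref{lem:transfer} now gives \eqref{eq:upper} and \eqref{eq:lower}.\qed

\section{Proof of Proposition \ref{prop:int}}
Put $Z=\prod_{p\nmid A}(1+h(p)G(v_p)^2)$. The product converges, and $Z\ge1$. Give each pair $(a,b)$ allowed in $\sum'$ the probability
\[
Z^{-1}h_1(a)h_2(b)\prod_{p\mid ab}G(v_p)^2.
\]
For fixed $z_1,z_2\ge0$ we then have
\[
\E e^{-z_1v_a-z_2v_b}=\prod_{p\nmid A}\Bigl(1-G(v_p)^2\,\frac{h_1(p)(1-e^{-z_1v_p})+h_2(p)(1-e^{-z_2v_p})}{1+h(p)G(v_p)^2}\Bigr).
\]
The logarithm of this product is
\[
-\sum_p\frac{G(v_p)^2}p\Bigl(1-e^{-z_1v_p}+(k-1)(1-e^{-z_2v_p})\Bigr)+O\Bigl(\sum_p\frac{v_p}{p^2}\Bigr).
\]
By Mertens' theorem it tends to $-\Psi(z_1)-(k-1)\Psi(z_2)$. Hence $(v_a,v_b)$ converges in distribution to $(T_1,T_2)$. In particular $Y/Z\to I(w)>0$, so \eqref{eq:size} holds.

Write $s=w-v_a-v_b$. For $p\nmid Aab$ we have
\[
(y_{ab}-y_{abp})^2=\mathcal D(s,v_p)\prod_{p'\mid ab}G(v_{p'})^2.
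\]
Insert this in \eqref{eq:upper}, and then drop the condition $p\nmid Aab$ by positivity. The main term is at most
\[
Z\,\E\,1_{s>0}\Biggl(\frac{F(s)^2}{\eta_b}+\sum_{v_p\le V_b}\Bigl(1-\frac{v_p}{V_b}\Bigr)\frac{\mathcal D(s,v_p)}{p-1}\Biggr),
\]
where $\eta_b=1-\epsilon-2\rho(s+v_a)/w$ and $V_b=\eta_bw/\rho$.

Uniformly in $s$, the function $\mathcal D(s,v)$ is piecewise Lipschitz in $v$ and is $O(v^2)$. By partial summation the sum over $p$ therefore converges to $\int_0^{V_b}(1/v-1/V_b)\mathcal D(s,v)\,dv$, uniformly in $a$ and $b$. The limiting expression is a bounded continuous function of $(v_a,v_b)$, so we may replace $(v_a,v_b)$ by $(T_1,T_2)$ in the limit.

Letting $\epsilon\to0$ gives $\limsup S_1/S_0\le kJ(w)/I(w)$. Finally, some $n\in(N,2N]$ has $\Omega(\Pi(n))\le S_1/S_0$, and $\Omega$ takes integer values. This gives the bound for $r_k$.\qed

\section{Proof of Proposition \ref{prop:dist}}
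We follow the treatment of the primes in \cite{Poly} and \cite{Stad}. Those papers consider only square-free moduli, and our $a_j$ need not be square-free. For this reason we have to carry the character $\chi$ through the argument. The notation of this section is independent of that of Sections 4--7.

We use the terminology of \cite[Definition 2.5]{Poly}. A \emph{coefficient sequence at scale $M$} is a sequence supported on $m\asymp M$ and bounded by $O(\tau(m)^{O(1)}(\log x)^{O(1)})$. It is \emph{smooth} if it equals $\psi(m/M)$, where $\psi$ is supported in a fixed compact subset of $(0,\infty)$ and $\psi^{(i)}\ll_i(\log x)^{O_i(1)}$ for all $i$. A coefficient sequence $\beta$ at scale $M$ has the \emph{Siegel--Walfisz property} if
\begin{equation}\label{eq:SW}
\Delta(\beta1_{(\cdot,r)=1};c,q)\ll_B\tau(qr)^{O(1)}M(\log x)^{-B}
\end{equation}
for all $B$, all $q,r\ge1$ and all $(c,q)=1$.

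We quote three results.

\begin{lmm}\label{lem:II}
Let $\alpha$ and $\beta$ be coefficient sequences at scales $M_1$ and $M_2$, with $M_1M_2\asymp x$. Suppose that $\beta$ has the Siegel--Walfisz property. Then
\[
\sum_{(q,c)=1}|\Delta(\alpha*\beta;c,q)|\ll_Bx(\log x)^{-B}
\]
for every $B$, uniformly in $c$, in each of the following cases.
\begin{enumerate}
\item We have $M_1,M_2\ge x^{1/10}$, and the sum is over $q\le x^\vartheta$ for a fixed $\vartheta<1/2$.
\item We have $x^{1/2-\sigma}\le M_2\le x^{1/2}$, and the sum is over the divisors $q\le x^{1/2+2\varpi}$ of $\prod_{p<x^\delta}p$. Here $\varpi,\delta,\sigma>0$ are fixed and satisfy
\[
72\varpi+24\delta<1,\qquad48\varpi+16\delta+4\sigma<1,\qquad64\varpi+20\delta+2\sigma<1.
\]
\end{enumerate}
\end{lmm}

Part (1) is the Bombieri--Vinogradov theorem for convolutions \cite[Theorem 0]{BFI}. Part (2) is \cite[Proposition 1]{Stad}, applied to real and imaginary parts.

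\begin{lmm}[{\cite[Lemma 3.1]{Poly}}]\label{lem:comb}
Let $1/10<\sigma<1/2$, and let $t_1,\dots,t_n\ge0$ have sum $1$. Then one of the following holds.
\begin{enumerate}
\item[(a)] Some $t_i$ is at least $1/2+\sigma$.
\item[(b)] Some subsum lies in $(1/2-\sigma,1/2]$.
\item[(c)] Three of the $t_i$ lie in $[2\sigma,1/2-\sigma]$, and any two of these three have sum at least $1/2+\sigma$.
\end{enumerate}
\end{lmm}

Write $e(t)=e^{2\pi it}$. For a prime $p$ put $K_p(0)=0$, and for $z\in\mathbb F_p^\times$ put
\[
K_p(z)=\frac1p\sum_{z_1z_2z_3=z}e\Bigl(\frac{z_1+z_2+z_3}p\Bigr)+\frac1{p(p-1)}.
\]

\begin{lmm}\label{lem:Kl}
For $p\nmid cc'$ and any integer $t$ we have
\[
\sum_{z\bmod p}K_p(cz)e(tz/p)\ll p^{1/2},\qquad\sum_{z\bmod p}K_p(cz)\overline{K_p(c'z)}e(tz/p)\ll p^{1/2}(c-c',p)^{1/2}.
\]
\end{lmm}

These are the standard bounds for hyper-Kloosterman sums, which follow from the work of Weil and Deligne. See \cite[Section 6]{Poly}, and the appendix by Birch and Bombieri to \cite{FI}. The term $1/(p(p-1))$ does not affect them.

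The next lemma is a twisted case of the Type III estimate in \cite[Section 7]{Poly}, and we prove it by the same method. From now on $\chi$ is a fixed character modulo $D$.

\begin{lmm}\label{lem:III}
Let $\alpha$ be a coefficient sequence at scale $M\le x^{1/10}$. Let $\psi_1,\psi_2,\psi_3$ be smooth at scales $N_1,N_2,N_3$, where $MN_1N_2N_3\ll x$. Put $f=\alpha*\chi\psi_1*\chi\psi_2*\chi\psi_3$. Then, uniformly in $c$,
\[
\sum_q|\Delta(f;c,q)|\ll x^{0.999},
\]
where $q$ runs over the square-free $x^{1/100}$-smooth integers up to $x^{21/40}$ which are coprime to $cD$.
\end{lmm}

\begin{proof}
Let $\epsilon>0$ be small. We write $\lessapprox$ for an inequality that holds up to a factor $O(x^{O(\epsilon)})$.

Put $U_q(n)=\prod_{p\mid q}\bigl(1_{n\equiv1\,(p)}-1_{p\nmid n}/(p-1)\bigr)$. Then
\[
\Delta(f;c,q)=\sum_{\substack{q_0q'=q\\q'>1}}\frac1{\varphi(q_0)}\sum_{(n,q_0)=1}f(n)U_{q'}(\overline cn).
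\]
Fix $q_0$. The condition that the first variable be coprime to $q_0$ can be absorbed in $\alpha$. For the three smooth variables we remove it by M\"obius inversion. This decreases the $N_i$, and multiplies $c$ by a unit modulo each $q'$. Since $\sum_{q_0\le x}\tau(q_0)^3/\varphi(q_0)\lessapprox1$, it suffices to prove
\[
\Sigma:=\sum_{Q<q\le2Q}\Bigl|\sum_nf(n)U_q(\overline cn)\Bigr|\lessapprox x^{0.99875}
\]
for $1\le Q\le x^{21/40}$, with $q$ restricted as before. We may also restrict $q$ to a single class modulo $D$. Put $N=N_1N_2N_3$.

Apply Poisson summation modulo $Dq$ in the three smooth variables, with dual variables $h_1,h_2,h_3$. Let $m$ be the variable of $\alpha$; only $(m,q)=1$ contributes. The complete sum modulo $D$ is bounded, and is the same for all our $q$.

The complete sum modulo a prime $p\mid q$ vanishes if $p\mid h_1h_2h_3$, because $U_p(0)=0$ and $U_p$ has sum zero. In all cases the complete sum modulo $q$ equals
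\[
qK_q(c\overline{D^3m}\,h_1h_2h_3),\qquad\text{where }K_q(z)=\prod_{p\mid q}K_p\bigl(z\,\overline{(q/p)^3}\bigr).
\]
In particular the terms with some $h_i=0$ vanish. The terms with some $|h_i|>x^\epsilon Q/N_i$ are negligible.

To separate $q$ from $h_i$ we write
\[
\frac1{Dq}\widehat{\psi_i}\Bigl(\frac{h_i}{Dq}\Bigr)=\int\psi_i(Dqt)e(-h_it)\,dt.
\]
Here $t$ runs over an interval of length $O(N_i/Q)$ which is independent of $q$. With $H=x^{3\epsilon}Q^3/N$, we obtain $\Sigma\ll NQ^{-2}|\Sigma_1|+1$, where
\[
\Sigma_1=\sum_{0<|h|\le H}\gamma_h\sum_q\sum_{\substack{m\asymp M\\(m,q)=1}}\gamma_{q,m}K_q(c\overline{D^3m}\,h)
\]
for some coefficients with $|\gamma_h|,|\gamma_{q,m}|\lessapprox1$. We may assume $H\ge1$.

By smoothness each $q$ has a factorisation $q=q_1q_2$ with $\min(q,x^{0.21})\le q_1\le x^{0.22}$. Fix one for each $q$, and restrict to dyadic ranges $q_i\asymp Q_i$, so that $Q_1Q_2\asymp Q$. Cauchy's inequality in $q_2$ and $h$ gives
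\[
|\Sigma_1|^2\lessapprox Q_2H\sum_{q_2}\sum_{q_1,q_1',m,m'}\Bigl|\sum_{|h|\le H}K_{q_1q_2}(c\overline{D^3m}\,h)\overline{K_{q_1'q_2}(c\overline{D^3m'}\,h)}\Bigr|.
\]

Put $n_0=mq_1^3-m'q_1'^3$. There are $\lessapprox Q_1M$ quadruples with $n_0=0$, and for these the inner sum is $\lessapprox H$.

If $n_0\ne0$ we complete the inner sum modulo $q_2[q_1,q_1']$. At a prime $p\mid q_2$ the arguments of the two factors $K_p$ have the same coefficient exactly when $p\mid n_0$. So Lemma \ref{lem:Kl} shows that the inner sum is
\[
\lessapprox\Bigl(1+\frac{H(q_1,q_1')}{QQ_1}\Bigr)(QQ_1)^{1/2}(n_0,q_2)^{1/2}.
\]
We have $\sum_{q_2}(n_0,q_2)^{1/2}\lessapprox Q_2$ and $\sum_{q_1,q_1'}(q_1,q_1')\lessapprox Q_1^2$. Collecting terms gives
\[
\frac{N^2}{Q^4}|\Sigma_1|^2\lessapprox\frac{Q^4M}{Q_1}+NM^2Q^{3/2}Q_1^{1/2}+\frac{Q^{7/2}M^2}{Q_1^{1/2}}.
\]
Now $NM^2\ll x^{1.1}$ and $Q_1\ll x^{0.22}$, and either $Q_1\gg x^{0.21}$ or $Q\ll x^{0.21}$. So the three terms are $O(x^{1.99})$, $O(x^{1.9975})$ and $O(x^{1.9325})$ respectively. This gives the required bound for $\Sigma$.
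\end{proof}

We now prove the proposition. Given $\vartheta<21/40$, choose $0<\varpi<1/80$ with $1/2+2\varpi>\vartheta$. Then choose $\sigma>1/10$ and $0<\delta_0<1/100$ so that $\varpi,\delta_0,\sigma$ satisfy the three inequalities of Lemma \ref{lem:II}(2). We take $\delta=1$ for the first assertion and $\delta=\delta_0/2$ for the second.

Let $\Lambda_0$ be the von Mangoldt function, so that $\Omega(n)=\sum_{dm=n,\,d\ge2}\Lambda_0(d)/\log d$. For $d\le2x$, Heath-Brown's identity \cite{HB82} gives
\[
\Lambda_0(d)=\sum_{i=1}^{10}(-1)^{i-1}\binom{10}i\bigl(\mu_0^{*i}*1^{*(i-1)}*\log\bigr)(d),\qquad\mu_0=\mu1_{[1,(2x)^{1/10}]}.
\]
This expresses $\Omega$ by sums in at most $21$ variables.

Put $\zeta=(\log x)^{-B'}$, with $B'$ large. To each variable apply a smooth partition of unity. Its pieces are supported on $[M_i/(1+\zeta),M_i(1+\zeta)]$, where $M_i$ runs over the non-negative powers of $1+\zeta$. Keep the pieces for which $x'=\prod M_i$ lies in $[\zeta x,x]$, and in each replace $1/\log d$ by one of its values on that piece.

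The resulting function differs from $\Omega1_{[1,x]}$ by
\[
\ll\tau(n)^{O(1)}(\log x)\bigl(\zeta1_{n\le2x}+1_{n\ll\zeta x}+1_{|n-x|\ll\zeta x}\bigr).
\]
By Shiu's theorem \cite{Shiu}, this difference contributes $O(\zeta x(\log x)^{O(1)})$ to the sum in $H(\vartheta,\delta)$. The exponent does not depend on $B'$, so this is acceptable.

There remain $(\log x)^{O(B')}$ convolutions of coefficient sequences, with each factor twisted by $\chi$. Write $M_i=x'^{\,t_i}$. A factor with $t_i\ge1/5$ cannot come from $\mu_0$, so it is $\chi$ times a smooth sequence. We apply Lemma \ref{lem:comb}.

In case (a), a smooth factor has scale at least $x'^{3/5}$. Poisson summation modulo $Dq$ shows that the discrepancy is $O(x^{-10})$.

In case (b), let $\beta$ be the convolution of the factors in the subsum, and $\alpha$ that of the others. One factor of $\beta$ has scale at least $x^{1/200}$. This factor satisfies \eqref{eq:SW} for all $q$ coprime to $D$. This follows from the Siegel--Walfisz theorem modulo $Dq$ if the factor comes from $\mu_0$, and is elementary otherwise. Summing over the other variables shows that $\beta$ also satisfies \eqref{eq:SW} for these $q$.

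To cover the remaining $q$, put $\beta^\flat(n)=1_{D\mid n}\beta(n/D)$. For $\beta^\flat$ the left side of \eqref{eq:SW} vanishes when $(qr,D)>1$. So $\beta^\flat$ has the full Siegel--Walfisz property. Moreover
\[
\Delta(\alpha*\beta;c,q)=\Delta(\alpha*\beta^\flat;cD,q)\qquad\text{when }(q,cD)=1.
\]
Lemma \ref{lem:II}, with $x'$ in place of $x$, now saves any power of $\log x$. We use part (1) for the first assertion and part (2) for the second.

In case (c), the three $t_i$ have sum greater than $9/10$. For the second assertion we apply Lemma \ref{lem:III}. For the first, we take one of these three factors as $\beta$, and argue as in case (b) with Lemma \ref{lem:II}(1). This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BFI} E. Bombieri, J. B. Friedlander and H. Iwaniec, Primes in arithmetic progressions to large moduli, \emph{Acta Math.} 156 (1986), 203--251.
\bibitem{Chen} J. R. Chen, On the representation of a larger even integer as the sum of a prime and the product of at most two primes, \emph{Sci. Sinica} 16 (1973), 157--176.
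\bibitem{DH} H. Diamond and H. Halberstam, Some applications of sieves of dimension exceeding 1, in \emph{Sieve Methods, Exponential Sums, and their Applications in Number Theory}, Cambridge Univ. Press, 1997, 101--107.
\bibitem{Fr} C. S. Franze, Reducing the number of prime factors of long $\kappa$-tuples, arXiv:1111.2003.
\bibitem{FI} J. B. Friedlander and H. Iwaniec, Incomplete Kloosterman sums and a divisor problem, \emph{Ann. of Math.} 121 (1985), 319--350.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
\bibitem{HB82} D. R. Heath-Brown, Prime numbers in short intervals and a generalized Vaughan identity, \emph{Canad. J. Math.} 34 (1982), 1365--1377.
\bibitem{HB} D. R. Heath-Brown, Almost-prime $k$-tuples, \emph{Mathematika} 44 (1997), 245--266.
\bibitem{HT} K.-H. Ho and K.-M. Tsang, On almost prime $k$-tuples, \emph{J. Number Theory} 120 (2006), 33--46.
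\bibitem{Lew1} P. Lewulis, Almost primes in various settings, arXiv:1806.09034.
\bibitem{Lew2} P. Lewulis, Variants of the Selberg sieve, and almost prime $k$-tuples, arXiv:2203.09432.
\bibitem{May} J. Maynard, Almost-prime $k$-tuples, \emph{Mathematika} 60 (2014), 108--138.
\bibitem{May3} J. Maynard, 3-tuples have at most 7 prime factors infinitely often, \emph{Math. Proc. Cambridge Philos. Soc.} 155 (2013), 443--457.
\bibitem{MayGaps} J. Maynard, Small gaps between primes, \emph{Ann. of Math.} 181 (2015), 383--413.
\bibitem{Miech} R. J. Miech, Almost primes generated by a polynomial, \emph{Acta Arith.} 10 (1964), 9--30.
\bibitem{MP} Y. Motohashi and J. Pintz, A smoothed GPY sieve, \emph{Bull. Lond. Math. Soc.} 40 (2008), 298--310.
\bibitem{Poly} D. H. J. Polymath, New equidistribution estimates of Zhang type, \emph{Algebra Number Theory} 8 (2014), 2067--2199.
\bibitem{Ram} O. Ramar\'e, On long $\kappa$-tuples with few prime factors, \emph{Proc. Lond. Math. Soc.} 104 (2012), 158--196.
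\bibitem{Shiu} P. Shiu, A Brun--Titchmarsh theorem for multiplicative functions, \emph{J. Reine Angew. Math.} 313 (1980), 161--170.
\bibitem{Stad} J. Stadlmann, On primes in arithmetic progressions and bounded gaps between many primes, arXiv:2309.00425.
\bibitem{Zhang} Y. Zhang, Bounded gaps between primes, \emph{Ann. of Math.} 179 (2014), 1121--1174.
\end{thebibliography}
\end{document}
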